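\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\renewcommand{\leq}{\leqslant}
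\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Eigenvalues of Toeplitz matrices with rough symbols]{Eigenvalues of Hermitian Toeplitz matrices with rough and non-monotone symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of individual eigenvalues of the Toeplitz matrices $T_N(g)$ for an arbitrary absolutely continuous real symbol $g$. Near almost every level, the eigenvalues are given up to $o(1/N)$, with their correct indices, by an explicit matrix phase equation. In particular, Szeg\H{o}'s distribution theorem holds at almost every level with a bounded remainder. The phase equation remains valid when $g$ has jumps, possibly on a dense set, and it yields the Levitin--Shargorodsky near-periodicity for all symbols of bounded variation. We also prove it uniformly in the level for symbols with any finite number of Fisher--Hartwig zeros, poles and cusps. Earlier formulas assumed piecewise smoothness and, essentially, a single loop. Our approach rests on an exact formula for the inertia of a Toeplitz matrix and on a scaling limit of orthogonal polynomials.
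\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

An integrable, $2\pi$-periodic real function $g$ with Fourier coefficients $\hat g_k$ generates the Hermitian Toeplitz matrices $T_N(g)=(\hat g_{j-k}:0\leq j,k\leq N-1)$. We write $\lambda_1\leq\dots\leq\lambda_N$ for the eigenvalues of $T_N(g)$, and we put
\[
\mathcal N_N(\lambda)=\#\{n:\lambda_n<\lambda\},\qquad \mu(\lambda)=\frac1{2\pi}\,\bigl|\{\thet\in[0,2\pi):g(\thet)<\lambda\}\bigr|.
\]
By Szeg\H{o}'s theorem \cite{gs}, $\mathcal N_N(\lambda)=N\mu(\lambda)+o(N)$ at the continuity points of $\mu$. Locating a single eigenvalue on the scale of the spacing is a much finer problem, and it has been solved for special classes of symbols.

Most results concern \emph{simple loop} symbols, which have one interval of increase and one of decrease. The eigenvalues then satisfy a scalar phase equation. This was shown for trigonometric polynomials in \cite{bgm2010}, for smooth symbols in \cite{dik2012,bbgm2015}, and for $C^1$ symbols from weighted Wiener algebras in \cite{bgm2017}. A version for levels at which a smooth even symbol has a single loop is given in \cite{rambour}. One power singularity of order $\alpha\in(1,2)$ was allowed in \cite{bg2023}. Recently, Wszo{\l}a \cite{wszola} treated all eigenvalues for the symbol $(2\sin(\thet/2))^\alpha$ with $\alpha\in(0,2)$. Deift, Its and Krasovsky \cite{dik2012} also studied a two-valued symbol. They pointed out that their determinant asymptotics \cite{dik2011} apply in principle to other symbols with finitely many separated singularities on a smooth background.

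In this paper we remove both the assumption on the shape of the symbol and the smoothness assumption. We begin by describing the phase equation that replaces the scalar one.

We call $s_1<\dots<s_{2m}<s_1+2\pi$, where $m\geq1$, the \emph{crossings} of a real function $h$ if $h<0$ almost everywhere on the arcs $(s_{2i-1},s_{2i})$ and $h>0$ almost everywhere on the remaining arcs. Put
\begin{equation}\label{eq:V}
S_{jl}=\sin\frac{s_j-s_l}2,\qquad
\rho_j^2=\frac{\prod_{l-j\text{ odd}}|S_{jl}|}{\prod_{l-j\text{ even},\,l\neq j}|S_{jl}|},\qquad
V=\biggl(\frac{\rho_j\rho_l}{S_{jl}}\biggr)_{j\text{ even},\ l\text{ odd}},
\end{equation}
with $\rho_j>0$. The $m\times m$ matrix $V$ is orthogonal (Lemma~\ref{lem:V}). For $\Psi\in\R^{2m}$ define
\[
U(\Psi)=\diag(e^{i\Psi_j})_{j\text{ even}}\;V\,\diag(e^{-i\Psi_l})_{l\text{ odd}}\;V^T,\qquad \Sigma(\Psi)=\sum_{j=1}^{2m}(-1)^j\Psi_j .
\]
Let $(\omega_n(\Psi):n\in\Z)$ be the non-decreasing sequence of all solutions $\omega$, repeated according to multiplicity, of
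\begin{equation}\label{eq:omega}
\det\bigl(I+e^{i\omega}U(\Psi)\bigr)=0,\qquad\text{indexed so that}\quad \omega_1+\dots+\omega_m=m\pi-\Sigma(\Psi).
\end{equation}
Since $\det U(\Psi)=e^{i\Sigma(\Psi)}$, exactly one such indexing exists. The \emph{phase equation} for the $n$th eigenvalue is $\omega_n(\Psi)=0$. If $m=1$, it reads $\Psi_2-\Psi_1=(2n-1)\pi$.

Our first result requires nothing beyond absolute continuity.

\begin{theorem}\label{thm:ac}
Let $g$ be absolutely continuous. For almost every $\lambda\in(\min g,\max g)$, the function $g-\lambda$ has finitely many crossings $s=(s_j)$, and the numbers
\[
v_j=\frac1{g'(s_j)}\neq0,\qquad
\eta_j=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{s_j-\pi}^{s_j+\pi}\log|g(\thet)-\lambda|\,\cot\frac{s_j-\thet}2\,d\thet
\]
exist and are finite. The equation $\omega_n(Ns+\eta+xv)=0$ has exactly one solution $x=x_{n,N}$, and for every $R>0$,
\[
\lambda_n=\lambda+\frac{x_{n,N}}N+o\biggl(\frac1N\biggr)\qquad\text{uniformly for }|n-N\mu(\lambda)|\leq R.
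\]
\end{theorem}

For singular symbols the phases depend on $N$. Let $h=g-\lambda$, and suppose that at each crossing $|h(s_j\pm x)|\sim c_\pm x^{\nu}$ as $x\to0^+$, for some $\nu>-1$ and $c_\pm>0$ depending on $j$. With $r=e^{-1/N}$, we set
\begin{equation}\label{eq:Psi}
\begin{gathered}
\beta_j=\frac{1+\nu}2+\frac i{2\pi}\log\frac{c_+}{c_-},\qquad \Psi_j(\lambda,N)=Ns_j+\eta_j(\lambda,N),\\
\eta_j(\lambda,N)=\frac1\pi\int_0^{2\pi}\frac{r\sin(s_j-\thet)\,\log|h(\thet)|}{1-2r\cos(s_j-\thet)+r^2}\,d\thet+2\arg\Gamma(\beta_j).
\end{gathered}
\end{equation}
Here $\arg\Gamma$ is continuous in the right half-plane and vanishes on $(0,\infty)$. A crossing is \emph{simple} if $h(s_j+x)/x$ has a finite non-zero limit as $x\to0$; we denote this limit by $1/v_j$, and we have $\beta_j=1$. A crossing is a \emph{jump} if $\nu=0$, and in that case we put $v_j=0$.

\begin{theorem}\label{thm:bv}
Let $g$ have bounded variation and no singular continuous part. For almost every $\lambda\in(\essinf g,\esssup g)$, the function $g-\lambda$ has finitely many crossings, each of them is simple or a jump, and the following holds. Given $R,\eps>0$, for all large $N$, all $1\leq n\leq N$ and all $|x|\leq R$,
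\begin{equation}\label{eq:signs}
\begin{aligned}
\omega_n(\Psi(\lambda,N)+xv)\geq\eps\quad&\Longrightarrow\quad\lambda_n>\lambda+x/N,\\
\omega_n(\Psi(\lambda,N)+xv)\leq-\eps\quad&\Longrightarrow\quad\lambda_n<\lambda+x/N.
\end{aligned}
\end{equation}
\end{theorem}

As a consequence, we determine the remainder in Szeg\H{o}'s theorem up to a bounded term.

\begin{corollary}\label{cor:count}
Under the assumptions of Theorem~\ref{thm:bv}, for almost every $\lambda\in(\essinf g,\esssup g)$,
\begin{equation}\label{eq:count}
\Bigl|\mathcal N_N(\lambda)-N\mu(\lambda)-\frac1{2\pi}\Sigma(\eta(\lambda,N))\Bigr|\leq\frac m2+o(1).
\end{equation}
If $g$ is absolutely continuous, then $\mathcal N_N(\lambda)=N\mu(\lambda)+O(1)$ for almost every $\lambda$. In general, if $g_j^-<\lambda<g_j^+$ are the one-sided limits of $g$ at the jump crossings, then
\[
\mathcal N_N(\lambda)=N\mu(\lambda)+\frac{\log N}{2\pi^2}\sum_{\text{jumps}}\log\frac{\lambda-g_j^-}{g_j^+-\lambda}+o(\log N).
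\]
\end{corollary}

The logarithmic term is known from the work of Landau and Widom \cite{lw} on two-valued symbols and from Basor's trace formulas \cite{basor} for piecewise continuous ones. The words `almost every' cannot be omitted, even for piecewise linear symbols; see Section~\ref{sec:examples}.

Levitin and Shargorodsky \cite{ls} observed numerically that the eigenvalues in a gap of the essential range are nearly periodic in $N$; see also \cite{lss}. This was proved for two-valued symbols in \cite{dik2012}, with a rate. The next result covers any number of jumps and needs no smoothness.

\begin{corollary}\label{cor:gap}
Let $g$ have bounded variation, and let $J\subset(\essinf g,\esssup g)$ be a compact interval disjoint from the essential range of $g$. The crossings $s_j$ and the value $\mu=\mu(\lambda)$ are the same for all $\lambda\in J$. Suppose that $q(s_j-s_1)\in2\pi\Z$ for all $j$, where $q$ is a positive integer. Then $q\mu$ is an integer, and uniformly in all $n$ with $\lambda_n(T_N(g))\in J$,
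\[
\lambda_{n+q\mu}(T_{N+q}(g))-\lambda_n(T_N(g))=o(1/\log N).
\]
\end{corollary}

Finally, we give a result that is uniform in the level. We say that $g$ is of \emph{Fisher--Hartwig type} if it is $C^2$ with $g'\neq0$ outside a finite set $\mathcal S$, and each $t\in\mathcal S$ is of one of two kinds. Either $g$ has distinct finite one-sided limits at $t$, and we call $t$ a jump, or
\begin{equation}\label{eq:power}
g(t\pm x)=\lambda^{(t)}+c_\pm(x)\,x^{\alpha},\qquad 0<x\leq x_0,
\end{equation}
where $\alpha=\alpha_t\in(-1,\infty)\setminus\{0\}$, $c_\pm\in C^2([0,x_0])$ and $c_\pm(0)\neq0$. We call $t$ a pole if $\alpha<0$. This class contains every non-constant symbol $b(\thet)\prod_k|e^{i\thet}-e^{it_k}|^{\alpha_k}$ with $b>0$ real-analytic and $\alpha_k>-1$. Let $\Delta(\lambda)$ be the smaller of $1$ and the distance between $\mathcal S$ and the set of crossings of $g-\lambda$ outside $\mathcal S$.

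\begin{theorem}\label{thm:fh}
Let $g$ be of Fisher--Hartwig type, and let $J\subset\R$ be a closed set that contains no one-sided limit of $g$ at a jump. If there are no jumps, one can take $J=\R$. There is a bounded function $\mathcal E$, with $\mathcal E(y)\to0$ as $y\to\infty$, such that
\[
\bigl|\omega_n(\Psi(\lambda_n,N))\bigr|\leq\mathcal E\bigl(N\Delta(\lambda_n)\bigr)
\]
for all $N>\#\mathcal S$ and all $n$ with $\lambda_n\in J$.
\end{theorem}

For the symbol of \cite{wszola}, this has the form of Corollary~1.3 in that paper. The error terms in \cite{bbgm2015,bg2023,wszola} come with rates, whereas ours do not. We do not treat singular continuous parts, except in Corollary~\ref{cor:gap}, nor levels that approach a one-sided limit at a jump.

The proofs start from an identity (Theorem~\ref{thm:exact}): for every $N>m$ and every integrable symbol with $2m$ crossings, the phase equation holds exactly once $\Psi$ is replaced by phases built from orthogonal polynomials. The idea of factoring out the zeros of $g-\lambda$ and studying the remaining weight comes from the simple loop literature; orthogonal polynomials are used for this purpose in \cite{dik2012,rambour}. The integer $m$ is the spectral multiplicity of the infinite Toeplitz matrix (see \cite{sy}), and \eqref{eq:omega} resembles the secular equation of a quantum graph \cite{ks}. To evaluate the exact phases we use normal families of rescaled polynomials, as is done for reproducing kernels in \cite{lubinsky,elw}, together with a condition on the $L^2$ modulus of continuity in the tradition of Geronimus \cite{geronimus}.

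\subsection{Organisation}
Section~\ref{sec:prelim} collects notation and basic facts. In Section~\ref{sec:exact} we prove the exact phase equation, and in Section~\ref{sec:phases} we find the asymptotics of its phases under abstract assumptions. Section~\ref{sec:levels} verifies these assumptions for the two classes of symbols. The results stated above are proved in Section~\ref{sec:proofs}, which ends with examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

We identify $\thet$ with $z=e^{i\thet}$ and write $z_j=e^{is_j}$. The norm in $L^2(d\thet/2\pi)$ is $\|\cdot\|$. The letter $C$ stands for constants that may vary, and $A\approx B$ means $C^{-1}B\leq A\leq CB$. We always have $r=e^{-1/N}$, so that
\begin{equation}\label{eq:rz}
|1-z|\leq2|1-rz|,\qquad |1-rz|\approx|1-z|+1/N\qquad(|z|\leq1).
\end{equation}
By $f_r$ and $\tilde f_r$ we denote the Poisson integral and the conjugate Poisson integral of $f$ on the circle of radius $r$. Thus $\eta_j(\lambda,N)=\tilde u_r(s_j)+2\arg\Gamma(\beta_j)$ with $u=\log|g-\lambda|$. If $f$ is bounded and has one-sided limits at $s$, then the form of the kernel gives
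\begin{equation}\label{eq:lukacs}
\tilde f_r(s)=-\pi^{-1}\bigl(f(s+)-f(s-)\bigr)\log N+o(\log N).
\end{equation}

We use the seminorm
\[
[f]=\sup_{t>0}t^{-1/2}\|f(\cdot+t)-f\|.
\]
We have $[f]\leq C\Var f$, and by Parseval's identity $[\log(1-\bar\zeta z)]\leq C$ for $|\zeta|\leq1$. Bounded functions with $[f]<\infty$ form an algebra which is closed under composition with Lipschitz functions. Membership in this algebra is a local property.

\subsection{The matrix \texorpdfstring{$V$}{V} and the functions \texorpdfstring{$\omega_n$}{omega-n}}

Given crossings $s_j$, let
\[
\sigma(\thet)=\prod_{j=1}^{2m}2\sin\frac{\thet-s_j}2,\qquad c_j=\frac1{\sigma'(s_j)} .
\]
Then $\sigma$ is a trigonometric polynomial of degree $m$ with these crossings, $|\sigma|=\prod_j|z-z_j|$, and $(-1)^jc_j>0$. If $p$ is a trigonometric polynomial of degree at most $k$, then
\begin{equation}\label{eq:pf}
\frac{p(\thet)}{\sigma(\thet)}-\frac12\sum_{j=1}^{2m}c_j\,p(s_j)\cot\frac{\thet-s_j}2
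\end{equation}
is a rational function of $z$ with no poles other than $0$ and $\infty$. For $k\geq m$ it is a trigonometric polynomial of degree at most $k-m$. For $k<m$ it is constant, and its values at $0$ and $\infty$ are opposite. In that case \eqref{eq:pf} vanishes and $\sum_jc_jp(s_j)=0$.

\begin{lemma}\label{lem:V}
There are unimodular numbers $\epsilon_j$ such that, for every polynomial $q$ of degree less than $m$, the numbers $y_j=\epsilon_j|c_j|^{1/2}q(z_j)$ satisfy $(y_j)_{j\text{ even}}=V(y_l)_{l\text{ odd}}$. The matrix $V$ is orthogonal.
\end{lemma}

\begin{proof}
For even $j$, Lagrange interpolation gives
\[
q(z_j)=\sum_{l\text{ odd}}q(z_l)\,\frac{\prod_{k\text{ odd}}(z_j-z_k)}{(z_j-z_l)\prod_{k\text{ odd},\,k\neq l}(z_l-z_k)}.
\]
The first claim follows after inserting $z_j-z_l=2ie^{i(s_j+s_l)/2}S_{jl}$ and $|c_j|^{-1}=\prod_{k\neq j}|2S_{jk}|$. The identity $\sum_jc_j|q(z_j)|^2=0$ shows that $V$ is an isometry.
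\end{proof}

\begin{lemma}\label{lem:omega}
The functions $\omega_n$ have the following properties.
\begin{enumerate}
\item[(a)] $\omega_{n+m}=\omega_n+2\pi$ and $\omega_{n+1}+\dots+\omega_{n+m}=2\pi n+m\pi-\Sigma(\Psi)$.
\item[(b)] Adding the same number to all $\Psi_j$ does not change $\omega_n$. For $k\in\Z^{2m}$ we have $\omega_n(\Psi+2\pi k)=\omega_{n-\Sigma(k)}(\Psi)$.
\item[(c)] For $\xi\in\R^{2m}$,
\[
2\min_j\,(-1)^j\xi_j\leq\omega_n(\Psi)-\omega_n(\Psi+\xi)\leq2\max_j\,(-1)^j\xi_j .
\]
\item[(d)] $\omega_n(\Psi)$ depends continuously on the crossings, uniformly in $n$ and $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition. The solutions of \eqref{eq:omega} move continuously with $(s,\Psi)$, and so does the normalising sum. Hence $\omega_n$ is jointly continuous. By (a) and (b), it is enough to check (d) for $1\leq n\leq m$ and $\Psi\in[0,2\pi]^{2m}$, where it follows from compactness.

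Let $Y_+$ and $Y_-$ be the diagonal matrices with entries $(-1)^j\xi_j$ for even and odd $j$, respectively. The unitary matrix $U=U(\Psi+t\xi)$ is analytic in $t$ and satisfies $U'=i(Y_+U+UVY_-V^T)$. Its eigenvalues $e^{i\phi(t)}$ and unit eigenvectors $x(t)$ can be chosen analytic \cite[Chapter II]{kato}. Then $\phi'=\langle Y_+x,x\rangle+\langle Y_-V^Tx,V^Tx\rangle$, which lies between the two bounds in (c). Since the solutions of \eqref{eq:omega} are the numbers $\pi-\phi+2\pi\Z$, part (c) follows.
\end{proof}

\subsection{Orthogonal polynomials}\label{sec:opuc}

We refer to \cite[Chapters 1--2]{simon} for the following facts. Let $w>0$ be integrable, and let $\ph=\ph_d$ be the orthonormal polynomial of degree $d$ for $w\,d\thet/2\pi$. The polynomial $\ph^*(z)=z^d\overline{\ph(1/\bar z)}$ has no zeros in the closed unit disk and is orthogonal to $z,\dots,z^d$. We have $\ph^*(0)>0$, and $\ph^*(0)^{-2}$ is the minimum of $\int|p|^2w\,d\thet/2\pi$ over polynomials of degree at most $d$ with $p(0)=1$.

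We take the branch of $\arg\ph^*$ that vanishes at $0$. The Blaschke product $B=z\ph/\ph^*$ has degree $d+1$, and
\[
B(e^{i\thet})=e^{i\gamma(\thet)},\qquad\gamma(\thet)=(d+1)\thet-2\arg\ph^*(e^{i\thet}),\qquad\gamma'>0.
\]
Given $\tau\in\R$, let $\zeta_k=e^{i\thet_k}$ be the $d+1$ solutions of $B=e^{i\tau}$. The Szeg\H{o} quadrature formula states that
\begin{equation}\label{eq:quad}
\frac1{2\pi}\int_0^{2\pi}p\,w\,d\thet=\sum_k\frac{p(\thet_k)}{|\ph(\zeta_k)|^2\gamma'(\thet_k)}
\end{equation}
for trigonometric polynomials $p$ of degree at most $d$. Indeed, by the Christoffel--Darboux formula, the reproducing kernels at the points $\zeta_k$ are orthogonal and have squared norms $|\ph(\zeta_k)|^2\gamma'(\thet_k)$. Expanding $(e^{i\tau}+B)/(e^{i\tau}-B)$ in partial fractions and using $B(0)=0$, we also get
\begin{equation}\label{eq:clark}
\sum_k\frac1{\gamma'(\thet_k)}\cot\frac{\thet_k-s}2=-\cot\frac{\gamma(s)-\tau}2 .
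\end{equation}

\subsection{Two classical results}

The pure Fisher--Hartwig determinant was evaluated by B\"ottcher and Silbermann; see \cite{bw}. For $\re\beta,\re\beta'>0$,
\begin{equation}\label{eq:pure}
\det T_d\bigl((1-z)^\beta(1-z^{-1})^{\beta'}\bigr)=\prod_{k=1}^d\frac{\Gamma(k)\Gamma(k+\beta+\beta')}{\Gamma(k+\beta)\Gamma(k+\beta')}.
\end{equation}

The next theorem is needed only for the existence of the numbers $\eta_j$ in Theorem~\ref{thm:ac}.

\begin{theorem}[\cite{cdm}; see also {\cite[Chapter 9]{mc}}]\label{thm:cdm}
If $A:\R\to\R$ is Lipschitz and $\Phi\in C_c^\infty(\R)$, then
\[
\mathrm{p.v.}\!\int_{s-1}^{s+1}\Phi\biggl(\frac{A(\thet)-A(s)}{\thet-s}\biggr)\frac{d\thet}{\thet-s}
\]
exists for almost every $s$.
\end{theorem}

\section{The exact phase equation}\label{sec:exact}

Let $h$ be integrable with crossings $s_1,\dots,s_{2m}$, and let $N>m$. We apply Section~\ref{sec:opuc} with
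\[
w=h\sigma,\qquad d=N-m-1.
\]
The \emph{exact phases} of $h$ are
\begin{equation}\label{eq:exact}
\Psi_j^*=\gamma(s_j)-2\arctan\kappa_j+(-1)^j\frac\pi2,\qquad
\kappa_j=\frac1{2\pi}\int_0^{2\pi}\cot\frac{\thet-s_j}2\,|\ph|^2w\,d\thet .
\end{equation}
The integral converges absolutely because $\sigma(s_j)=0$. We write $n_-$, $n_0$ and $n_+$ for the numbers of negative, zero and positive eigenvalues of a Hermitian matrix or form.

\begin{theorem}\label{thm:exact}
Let $n_-=n_-(T_N(h))$ and $n_0=n_0(T_N(h))$. Then $\omega_n(\Psi^*)<0$ if and only if $n\leq n_-$, and $\omega_n(\Psi^*)\leq0$ if and only if $n\leq n_-+n_0$. In particular, $\lambda_n(T_N(h))$ and $\omega_n(\Psi^*)$ have the same sign for $1\leq n\leq N$, and
\begin{equation}\label{eq:inertia}
\bigl|n_--\Sigma(\Psi^*)/2\pi\bigr|\leq m/2.
\end{equation}
\end{theorem}

\begin{proof}
Put $\psi_j=\gamma(s_j)-2\arctan\kappa_j$. Choose $\tau$ such that $\gamma(s_j)-\tau\notin2\pi\Z$ and $\psi_j-\tau\notin\pi+2\pi\Z$ for all $j$. Write
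\[
x_j=\cot\frac{\gamma(s_j)-\tau}2,\qquad \psi_j-\tau=2\pi k_j+\chi_j,\qquad k_j\in\Z,\quad|\chi_j|<\pi .
\]
Let $l_j=\lfloor(\gamma(s_j)-\tau)/2\pi\rfloor$, $X=(\gamma(s_j)-\tau)/2-\pi l_j\in(0,\pi)$ and $A=\arctan\kappa_j$. Then $\kappa_j+x_j=\cos(X-A)/(\sin X\cos A)\neq0$, and $X-A\in(-\pi/2,3\pi/2)$. Therefore
\begin{equation}\label{eq:trig}
\frac{1-x_j\kappa_j}{\kappa_j+x_j}=\tan\frac{\chi_j}2,\qquad
k_j=\begin{cases}l_j&\text{if }\kappa_j+x_j>0,\\ l_j+1&\text{if }\kappa_j+x_j<0.\end{cases}
\end{equation}

\textit{Step 1.} The matrix $T_N(h)$ represents the form $Q(p)=\int|p|^2\sigma^{-1}w\,d\thet/2\pi$ on polynomials of degree less than $N$. We write this form as a sum of squares.

Let $\mathcal R(f)$ be the left-hand side of \eqref{eq:quad} minus the right-hand side, evaluated at a function $f$. The function $(|\ph(e^{i\thet})|^2-|\ph(z_j)|^2)\cot\frac{\thet-s_j}2$ is a trigonometric polynomial of degree at most $d$, so $\mathcal R$ annihilates it. By \eqref{eq:clark},
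\[
|\ph(z_j)|^2\,\mathcal R\Bigl(\cot\frac{\thet-s_j}2\Bigr)=\kappa_j+x_j .
\]
The functional $\mathcal R$ also annihilates \eqref{eq:pf} with $|p|^2$ in place of $p$. Hence
\begin{equation}\label{eq:diag}
Q(p)=\sum_k\frac{|p(\zeta_k)|^2}{|\ph(\zeta_k)|^2\gamma'(\thet_k)\sigma(\thet_k)}+\sum_j\frac{c_j(\kappa_j+x_j)}{2|\ph(z_j)|^2}\,|p(z_j)|^2=:\sum_{y\in Y}\delta_y|p(y)|^2,
\end{equation}
where $Y$ consists of the $N+m$ points $\zeta_k$ and $z_j$.

Thus $Q$ is the restriction of a non-degenerate diagonal form $\hat Q$ on $\C^Y$ to a subspace of codimension $m$. There are $\sum_j(-1)^jl_j$ nodes $\thet_k$ with $\sigma(\thet_k)<0$. By \eqref{eq:trig}, the coefficient at $z_j$ contributes $k_j-l_j$ negative squares if $j$ is even, and $1-k_j+l_j$ if $j$ is odd. So $n_-(\hat Q)=m+\Sigma(k)$.

\textit{Step 2.} Let $Q'$ be the restriction of $\hat Q$ to the $\hat Q$-orthogonal complement of this subspace. For a non-degenerate form we have $n_0(Q)=n_0(Q')$ and $n_-(\hat Q)=n_-(Q)+n_-(Q')+n_0(Q')$. Since $Q'$ acts on a space of dimension $m$,
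\begin{equation}\label{eq:dual}
n_-=\Sigma(k)+n_+(Q'),\qquad n_0=n_0(Q').
\end{equation}

We compute $Q'$. The polynomial $\Omega=\ph^*\cdot(B-e^{i\tau})\prod_j(z-z_j)$ has degree $N+m$ and zero set $Y$. By the residue theorem, $\sum_yp(y)q(y)/\Omega'(y)=0$ whenever $\deg p<N$ and $\deg q<m$. The complement therefore consists of the vectors $\delta_y^{-1}\overline{q(y)/\Omega'(y)}$ with $\deg q<m$. Now
\[
|\Omega'(\zeta_k)|=|\ph(\zeta_k)|\,\gamma'(\thet_k)\,|\sigma(\thet_k)|,\qquad|\Omega'(z_j)|^2=\frac{4|\ph(z_j)|^2}{c_j^2(1+x_j^2)},
\]
and so
\[
Q'(q)=\sum_k\frac{|q(\zeta_k)|^2}{\gamma'(\thet_k)\sigma(\thet_k)}+\frac12\sum_jc_j\frac{1+x_j^2}{\kappa_j+x_j}\,|q(z_j)|^2 .
\]
By \eqref{eq:pf} for $|q|^2$ and by \eqref{eq:clark}, the first sum equals $-\frac12\sum_jc_jx_j|q(z_j)|^2$. Using \eqref{eq:trig}, we obtain
\[
Q'(q)=\frac12\sum_jc_j\tan\frac{\chi_j}2\,|q(z_j)|^2 .
\]
By Lemma~\ref{lem:V}, $Q'$ has the same inertia as $H=H_+-H_-$, where
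\[
H_+=\diag(\tan\tfrac{\chi_j}2)_{j\text{ even}},\qquad H_-=V\diag(\tan\tfrac{\chi_l}2)_{l\text{ odd}}V^T.
\]

\textit{Step 3.} For $t\leq0$, let $\chi_j(t)=2\arctan(\tan\frac{\chi_j}2+t)$ for even $j$, and $\chi_j(t)=\chi_j$ for odd $j$. Let $f_n(t)$ be the value of $\omega_n$ at the vector with entries $\chi_j(t)+(-1)^j\pi/2$. By Lemma~\ref{lem:omega}, $f_n$ is continuous and non-increasing, and $\omega_n(\Psi^*)=f_{n-\Sigma(k)}(0)$.

The value of $U$ at this vector is $-U_+U_-^{-1}$, where $U_+$ and $U_-$ are the images of $H_++t$ and $H_-$ under the map $x\mapsto(1+ix)/(1-ix)$. We have
\[
U_+-U_-=2i(1-i(H_++t))^{-1}(H+t)(1-iH_-)^{-1}.
\]
Hence exactly $\dim\ker(H+t)$ of the numbers $f_n(t)$ vanish.

As $t\to-\infty$, we have $U_+\to-I$, and the solutions of \eqref{eq:omega} tend to $\pi+\chi_l+2\pi\Z$ with $l$ odd. The numbers $\pi+\chi_l$ lie in $(0,2\pi)$, and their sum is the limit of the normalising sum in \eqref{eq:omega}. Thus $f_0(t)<0<f_1(t)$ when $-t$ is large. As $t$ increases to $0$, each $f_n$ vanishes at most once. It follows that $f_n(0)<0$ exactly for $n\leq n_+(H)$, and that the next $n_0(H)$ values are zero. Together with \eqref{eq:dual}, this proves the first assertion.

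Finally, $\omega_n(\Psi^*)\in[0,2\pi)$ for $n_-<n\leq n_-+m$, so \eqref{eq:inertia} follows from Lemma~\ref{lem:omega}(a).
\end{proof}

\section{Asymptotics of the phases}\label{sec:phases}

\subsection{Admissible weights}

Let $M\geq1$. We say that a weight $w=e^f$ is \emph{$(M,N)$-admissible} if $f\in L^2$ and
\begin{equation}\label{eq:adm}
[f]\leq M,\qquad\int_0^{2\pi}\bigl(e^{f-f_r}-M\bigr)_+\,d\thet\leq\frac MN .
\end{equation}
No lower bound on $w$ is imposed. In this subsection $w$ is such a weight, $N/2\leq d\leq N$, and constants depend only on $M$. Let
\[
\Lambda(z)=\tfrac12\hat f_0+\sum_{k\geq1}\hat f_kz^k,\qquad D=e^\Lambda,\qquad F=\ph_d^*D .
\]
Then $D\in H^2$, $|D|^2=w$ on the circle, $\|F\|=1$, and $2\Lambda_r=f_r+i\tilde f_r$.

Averaging $\|f(\cdot+t)-f\|^2\leq M^2t$ over $0<t<2/n$ gives $\sum_{k\geq n}|\hat f_k|^2\leq C/n$. In particular, $\sum_{n\leq k<2n}|\hat f_k|\leq C$. Summing over dyadic blocks, we get
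\begin{equation}\label{eq:bloch}
\|\Lambda-\Lambda_r\|^2\leq C/N,\qquad|\Lambda'(z)|\leq C/(1-|z|).
\end{equation}
Fix $s\in\R$ and rescale:
\[
Z(\zeta)=e^{is+i\zeta/N},\qquad L(\zeta)=\Lambda(Z(\zeta))-\Lambda(Z(i)),\qquad E(\zeta)=\ph_d^*(Z(\zeta))\,D(Z(i)).
\]
The function $E$ is entire, and $F\circ Z=Ee^L$. By \eqref{eq:bloch}, $|L'(\zeta)|\leq C/\im\zeta$. Integrating from $i$ up to the height $1+|\zeta|$, then horizontally, and then down to $\zeta$, we find that
\begin{equation}\label{eq:L}
|L(\zeta)|\leq C\log(2+|\zeta|)\qquad(\im\zeta\geq1).
\end{equation}

\begin{lemma}\label{lem:L2}
We have $\|F-1\|^2\leq C/N$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$, and let $K(t)=\sum_k\chi(k/N)e^{ikt}$. By the Poisson summation formula, $|K(t)|\leq C_AN(1+N|t|)^{-A}$ for $|t|\leq\pi$ and every $A$. The convolution $p=K*e^{-\Lambda_r}$ is a polynomial in $z$ of degree at most $N/2$, and $p(0)D(0)=1$. On the circle,
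\[
pe^{\Lambda_r}-1=\frac1{2\pi}\int_{-\pi}^\pi K(t)\,(e^{X_t}-1)\,dt,\qquad X_t(\thet)=\Lambda_r(\thet)-\Lambda_r(\thet-t).
\]
We have $|X_t|\leq C\log(2+N|t|)$ by \eqref{eq:L}, and $\|X_t\|\leq M|t|^{1/2}$. Since $|e^X-1|\leq|X|e^{|X|}$, it follows that $|pe^{\Lambda_r}|\leq C$ and $\|pe^{\Lambda_r}-1\|^2\leq C/N$.

Let $Y=\Lambda-\Lambda_r$, so that $|e^Y|^2=e^{f-f_r}$. Considering separately the cases $|e^Y|^2\leq2M$ and $|e^Y|^2>2M$, we see that
\[
|e^Y-1|^2\leq2M|Y|^2+8(e^{f-f_r}-M)_+ .
\]
By \eqref{eq:adm} and \eqref{eq:bloch}, $\|e^Y-1\|^2\leq C/N$. Consequently $\|pD-1\|^2\leq C/N$, and so $\|pD\|^2=1+\|pD-1\|^2\leq1+C/N$. The extremal property of $\ph^*$ gives $F(0)^{-2}\leq1+C/N$. It remains to note that $\|F-1\|^2=2-2F(0)$.
\end{proof}

In the closed upper half-plane we use the branch $\log E=\log\ph^*\circ Z+\Lambda(Z(i))$. Then
\begin{equation}\label{eq:gamma}
\gamma(s)=(d+1)s+\tilde f_r(s)-2\arg E(0).
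\end{equation}

\begin{lemma}\label{lem:bounded}
For all $\zeta\in\C$,
\begin{equation}\label{eq:growth}
|E(\zeta)|\leq C(2+|\zeta|)^Ce^{\max\{0,-\im\zeta\}} .
\end{equation}
Moreover, $|\arg E(0)|\leq C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:L2}, $|F(z)-1|^2\leq C/(N(1-|z|^2))$. Together with \eqref{eq:L}, this gives \eqref{eq:growth} for $\im\zeta\geq1$. The polynomial $\ph^*(rz)$ has degree at most $N$ and no zeros in the unit disk. Hence $|E(x+i-iy)|\leq e^y|E(x+i+iy)|$ for $y\geq0$, and \eqref{eq:growth} holds everywhere.

Choose $T=T(M)\geq1$ so large that $|F(z)-1|\leq1/2$ whenever $N\geq T$ and $|z|\leq e^{-T/N}$. If $N<T$, the last claim follows from $|\arg\ph^*|\leq\pi d/2$ and \eqref{eq:bloch}. If $N\geq T$, then, with the principal logarithm,
\begin{equation}\label{eq:branch}
\log E(iT)=\Log F(Z(iT))-L(iT),
\end{equation}
and this is bounded. To pass from $iT$ to $0$ we use Backlund's classical argument. Let $G(y)=E(iy)/E(iT)$. The entire function $G(y)+\overline{G(\bar y)}$ equals $2$ at $y=T$, and it is bounded by $C$ for $|y-T|\leq2T$. By Jensen's formula, $\re G$ has at most $C$ zeros in $[0,T]$. Therefore $\arg G$ changes by at most $\pi(C+1)$ on this interval.
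\end{proof}

\subsection{The scaling limit}

For $\beta=a+ib$ with $a>0$, let
\[
W_\beta(x)=|(-ix)^\beta|^2=|x|^{2a}e^{\pi b\sign x}.
\]
In what follows all objects depend on the index of a sequence. We suppress this index, or indicate it by the subscript $N$.

\begin{proposition}\label{prop:limit}
Consider a sequence of $(M,N)$-admissible weights $w$, points $s$ and degrees $d\leq N$, where $M$ is fixed, $N\to\infty$ and $d/N\to1$. Suppose that for a fixed $\beta$ and some numbers $K_N>0$,
\begin{equation}\label{eq:local}
w(s+x/N)=K_NW_\beta(x)(1+o(1))
\end{equation}
uniformly on bounded sets of $x\neq0$. Let $\kappa=\frac1{2\pi}\int_0^{2\pi}\cot\frac{\thet-s}2\,|\ph_d|^2w\,d\thet$. Then
\[
\arg E(0)\to-\arg\Gamma(1+\beta),\qquad\kappa\to b/a .
\]
\end{proposition}

\begin{proof}
We show that the limits depend only on $\beta$, and then we compute them for one weight.

\textit{Step 1.} Let $W_N(x)=w(s+x/N)/|D(Z(i))|^2$. We have
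\[
\log W_N(x)=2\re L_N(x+i)+(f-f_r)(s+x/N).
\]
By \eqref{eq:adm}, \eqref{eq:bloch} and \eqref{eq:L},
\begin{equation}\label{eq:tails}
\int_x^{x+1}|\log W_N|\leq C\log(2+|x|),\qquad\int_x^{x+1}W_N\leq C(2+|x|)^C .
\end{equation}
The function $2\re L_N$ is the Poisson integral of $\log W_N$ in the upper half-plane, and $2\re(\beta\log(-i\zeta))$ is the Poisson integral of $\log W_\beta$. Both vanish at $i$. By \eqref{eq:local}, $\log W_N=\log W_\beta+e_N+o(1)$ on bounded sets, where $e_N$ is a constant. The first bound in \eqref{eq:tails} shows that $e_N$ is bounded and that the tails of the Poisson integrals are uniformly small. Evaluation at $i$ now gives $e_N\to0$.

Hence $W_N/W_\beta\to1$ uniformly on bounded sets. Since $L_N(i)=0$, we also get $L_N(\zeta)\to\beta\log(-i\zeta)$ locally uniformly in the upper half-plane.

\textit{Step 2.} By \eqref{eq:growth}, the functions $E_N$ form a normal family. Let $E_\infty$ be a limit along a subsequence. We claim that
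\begin{enumerate}
\item[(i)] $E_\infty$ is the Fourier--Laplace transform of a distribution supported in $[0,1]$, with kernel $e^{it\zeta}$;
\item[(ii)] $(-ix)^\beta E_\infty(x)-1\in L^2(\R)$;
\item[(iii)] $\int_\R E_\infty\overline P\,W_\beta\,dx=0$ for all $P(x)=\int\chi(t)e^{itx}\,dt$ with $\chi\in C_c^\infty(0,1)$.
\end{enumerate}
Property (i) follows from \eqref{eq:growth} and the Paley--Wiener--Schwartz theorem. By Lemma~\ref{lem:L2},
\begin{equation}\label{eq:L2}
\int_{-\pi N}^{\pi N}|F(Z(x+iy))-1|^2\,dx\leq C\qquad(y\geq0).
\end{equation}
We obtain (ii) by applying Fatou's lemma, first as $N\to\infty$ with $y>0$ fixed, and then as $y\to0$.

For (iii), let $P_N(x)=N^{-1}\sum_k\chi(k/N)e^{ikx/N}=\sum_lP(x+2\pi Nl)$. For large $N$, only terms with $1\leq k\leq d$ occur. By the orthogonality of $\ph^*$, we have $\int_{-\pi N}^{\pi N}E_N\overline{P_N}W_N\,dx=0$. The functions $P_N$ converge to $P$ locally uniformly, and $|P_N(x)|\leq C_A(1+|x|)^{-A}$ for $|x|\leq\pi N$. In view of \eqref{eq:growth} and \eqref{eq:tails}, we can pass to the limit.

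\textit{Step 3.} At most one function satisfies (i)--(iii). Indeed, the difference $G$ of two such functions satisfies (i) and (iii), and it belongs to $L^2(W_\beta\,dx)$. Take $P_0(x)=\int\chi_0(t)e^{itx}\,dt$ with $\chi_0\in C_c^\infty(-1,1)$ and $P_0(0)=1$, and put
\[
G_\eps(x)=e^{i\eps x}\,G((1-2\eps)x)\,P_0(\eps x),\qquad0<\eps<\tfrac12 .
\]
By (i), $G_\eps$ has the form required of $P$ in (iii), so it is orthogonal to $G$. Since $W_\beta$ is homogeneous, dilations are strongly continuous in $L^2(W_\beta\,dx)$, and $G_\eps\to G$ in this space as $\eps\to0$. Thus $G=0$.

It follows that the whole sequence $E_N$ converges to a function $E_\beta$ that depends only on $\beta$. Next,
\[
\kappa=\frac1{2\pi}\int_{-\pi N}^{\pi N}\frac1N\cot\frac x{2N}\,|F(Z(x))|^2\,dx .
\]
As $|F\circ Z|^2=|E_N|^2W_N$ and $a>0$, the part over $|x|<R$ converges to $\pi^{-1}\int_{-R}^R|E_\beta|^2W_\beta\,x^{-1}dx$. In the remaining part we may replace $|F|^2$ by $|F|^2-1$, because the cotangent is odd. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, this part is $O(R^{-1/2})$. So $\kappa$ also has a limit that depends only on $\beta$.

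\textit{Step 4.} Take $s=0$ and $D(z)=(1-z)^\beta$, that is, $w(\thet)=(2\sin\frac\thet2)^{2a}e^{b(\pi-\thet)}$ for $0<\thet<2\pi$. This weight satisfies \eqref{eq:local}. By \eqref{eq:rz}, $f-f_r$ is bounded above uniformly in $N$, so the weight is admissible with a constant depending only on $\beta$.

We have $w'=(a\cot\frac\thet2-b)w$, and $w$ vanishes at both endpoints. Also, $\int z\ph'\,\overline\ph\,w\,d\thet/2\pi=d$ is real, which gives $\int(|\ph|^2)'w\,d\thet=0$. Thus the identity $\int(|\ph|^2w)'\,d\thet=0$ reads $\kappa=b/a$.

Let $\Phi_k$ be the monic orthogonal polynomials. By Heine's formula and \eqref{eq:pure},
\[
\overline{\Phi_d^*(1)}=\Phi_d(1)=\frac{\det T_d((1-z)w)}{\det T_d(w)}=\prod_{k=1}^d\frac{k+2a}{k+\beta}.
\]
By the Szeg\H{o} recurrence, $\Phi_k^*/\Phi_{k-1}^*$ has positive real part in the closed disk. Therefore
\[
\arg\ph_d^*(1)=\sum_{k=1}^d\Arg(k+\beta)=b\log d-\arg\Gamma(1+\beta)+o(1).
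\]
Since $D(Z(i))=(1-r)^\beta$ and $\ph_d^*(0)=F(0)\to1$, we conclude that
\[
\arg E_N(0)\to-\arg\Gamma(1+\beta),\qquad|E_N(0)|\to|\Gamma(1+\beta)|/\Gamma(1+2a)\neq0 .
\]

We return to a general sequence. We now know that $E_\beta(0)\neq0$, and by Hurwitz's theorem $E_\beta$ has no zeros in the upper half-plane. Choose $T$ in \eqref{eq:branch} large enough for both the given sequence and the explicit weight. By Step 1, $\log E_N(iT)$ has the same limit in both cases. Continuing the logarithm along the segment from $iT$ to $0$, we see that the same is true of $\log E_N(0)$.
\end{proof}

\subsection{The approximate phase equation}

We call a real function $h$ \emph{$(M,N)$-admissible} if it has $2m\leq M$ crossings and $|h|$ is an $(M,N)$-admissible weight. We write $u=\log|h|$ and $\Psi_j^0=Ns_j+\tilde u_r(s_j)$.

\begin{theorem}\label{thm:phases}
\textup{(a)} If $h$ is $(M,N)$-admissible and $N>m$, then $|\omega_n(\Psi^*)-\omega_n(\Psi^0)|\leq C(M)$ for all $n$.

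\textup{(b)} Consider a sequence of $(M,N)$-admissible functions $h$, with $M$ and $m$ fixed and $N\to\infty$. Suppose that for every $j$ there are a fixed $\beta_j$ with $\re\beta_j>0$ and numbers $K_N>0$ such that
\begin{equation}\label{eq:localh}
h(s_j+x/N)=(-1)^jK_N\,x^{-1}W_{\beta_j}(x)(1+o(1))
\end{equation}
uniformly on bounded sets of $x\neq0$. Put $\Psi_j=\Psi_j^0+2\arg\Gamma(\beta_j)$. Then $\omega_n(\Psi^*)-\omega_n(\Psi)\to0$ uniformly in $n$, and $\Sigma(\Psi^*)-\Sigma(\Psi)\to0$.
\end{theorem}

\begin{proof}
We have $f=\log w=u+\sum_l\log|1-\bar z_lz|$. By \eqref{eq:rz}, $w$ is $(M',N)$-admissible with $M'$ depending only on $M$. Furthermore,
\[
\tilde f_r(s_j)=\tilde u_r(s_j)+\sum_{l\neq j}\Arg\bigl(1-re^{i(s_j-s_l)}\bigr).
\]
Since $\Arg(1-e^{it})=(t-\pi)/2$ for $0<t<2\pi$, the last sum equals $ms_j-\pi j+c+e_j$. Here $c$ does not depend on $j$, and $|e_j|\leq C\sum_{l\neq j}\min\{1,(N|z_j-z_l|)^{-1}\}$.

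Let $E^{(j)}$ be the function $E$ for $s=s_j$. We combine \eqref{eq:exact} and \eqref{eq:gamma}, and use $d+1+m=N$ and $(-1)^j\pi/2-\pi j=\pi/2-2\pi\lceil j/2\rceil$. This gives
\[
\Psi_j^*=\Psi_j^0-2\arg E^{(j)}(0)-2\arctan\kappa_j+e_j+\bigl(c+\tfrac\pi2-2\pi\lceil j/2\rceil\bigr).
\]
By Lemma~\ref{lem:omega}(b), the term in brackets does not affect $\omega_n$.

Part (a) now follows from Lemmas~\ref{lem:bounded} and~\ref{lem:omega}(c). If $N<2m+2$, so that $d<N/2$, we bound $\arg E^{(j)}(0)$ by $|\arg\ph^*|\leq\pi d/2$ and \eqref{eq:bloch} instead.

In part (b), the signs in \eqref{eq:localh} force $N|z_j-z_l|\to\infty$ for $l\neq j$. Hence $e_j\to0$ and $\sigma(s_j+x/N)=\sigma'(s_j)(x/N)(1+o(1))$, so \eqref{eq:local} holds at $s_j$. By Proposition~\ref{prop:limit},
\[
-2\arg E^{(j)}(0)-2\arctan\kappa_j\to2\arg\Gamma(1+\beta_j)-2\Arg\beta_j=2\arg\Gamma(\beta_j).
\]
Parts (c) and (a) of Lemma~\ref{lem:omega} complete the proof.
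\end{proof}

\section{Level sets of the symbol}\label{sec:levels}

\subsection{Symbols of bounded variation}

We call $\lambda$ a \emph{regular level} of $g$ if $h=g-\lambda$ has finitely many crossings, each of them is simple or a jump, and
\begin{equation}\label{eq:u0}
u_0=\log|h|-\sum_{j\text{ simple}}\log|z-z_j|\quad\text{is bounded, with }[u_0]<\infty .
\end{equation}

\begin{proposition}\label{prop:regular}
Let $g$ have bounded variation and no singular continuous part. Then almost every $\lambda\in(\essinf g,\esssup g)$ is regular, and at each of its simple crossings $\eta_j(\lambda,N)$ converges to the principal value $\eta_j$ from Theorem~\ref{thm:ac}.
\end{proposition}

\begin{proof}
We take $g$ right-continuous and regard it as a periodic function on $\R$. Let $\mathfrak m=|dg|$.

\textit{Step 1.} For a positive integer $A$, let $G_A$ be the closed set of points $s$ such that $\mathfrak m(I)\leq A|I|$ for every open interval $I\ni s$. The same bound then holds for closed intervals that meet $G_A$. By the Hardy--Littlewood maximal theorem, almost every point lies in $G_A$ for all large $A$. Assume that $G_A$ is non-empty. Its complementary intervals $J$ satisfy $\mathfrak m(J)\leq A|J|$.

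The Marcinkiewicz sum
\[
\mathcal M(s)=\sum_J\frac{|J|^2}{\dist(s,J)^2}
\]
is finite for almost every $s\in G_A$. Indeed, the integral of the term for $J$ over the complement of the tripled interval $3J$ is at most $C|J|$. The lengths $|J|$ are summable over a period, so almost every point lies in only finitely many of the intervals $3J$.

Fix $s\in G_A$ with $\mathcal M(s)<\infty$, and let $q(\thet)=(g(\thet)-g(s))/(\thet-s)$. Then $|q|\leq A$. For $|\thet-s|>2t>0$,
\[
|q(\thet+t)-q(\thet)|=\frac{|g(\thet+t)-g(\thet)-tq(\thet)|}{|\thet+t-s|}\leq\frac{2\mathfrak m([\thet,\thet+t])+2At}{|\thet-s|}.
\]
If $[\thet,\thet+t]$ meets $G_A$, the numerator is at most $4At$. Otherwise this interval is contained in a single $J$, and the integral of $\mathfrak m([\thet,\thet+t])^2$ over all such $\thet$ is at most $t\,\mathfrak m(J)^2\leq tA^2|J|^2$. The range $|\thet-s|\leq2t$ contributes at most $16A^2t$ to the integral below. Therefore
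\begin{equation}\label{eq:besov}
\int_\R|q(\thet+t)-q(\thet)|^2\,d\thet\leq CA^2(1+\mathcal M(s))\,t .
\end{equation}

\textit{Step 2.} Let $g_A$ be the Lipschitz function that equals $g$ on $G_A$ and is affine on each $J$, and let $q_A$ be its difference quotient at $s$. On $J$ we have $|g-g_A|\leq2A|J|$. Take $\Phi\in C_c^\infty(\R)$ with $\Phi(y)=\log|y|$ for $1/A\leq|y|\leq A$. Then
\[
\int_\R\frac{|\Phi(q)-\Phi(q_A)|}{|\thet-s|}\,d\thet\leq C_A\,\mathcal M(s)<\infty .
\]
If $|g'(s)|>1/A$, then $\Phi(q)=\log|q|$ near $s$. By Theorem~\ref{thm:cdm}, the principal value of the integral of $\log|q|/(\thet-s)$ near $s$ exists for almost every $s\in G_A$ with $|g'(s)|>1/A$.

Call $s$ \emph{good} if $g'(s)$ exists and is finite and non-zero, this principal value exists, and \eqref{eq:besov} holds for some $A$. We have shown that almost every point with $g'\neq0$ is good.

\textit{Step 3.} Let $\mathcal Z$ be the set of continuity points of $g$ that are not good. As $g$ has no singular continuous part, $\mathfrak m(\mathcal Z)=0$. The image of an open interval $I$ has diameter at most $\mathfrak m(I)$, so $g(\mathcal Z)$ is a null set. Let $\lambda\in(\essinf g,\esssup g)$ lie outside $g(\mathcal Z)$ and differ from the one-sided limits of $g$ at its countably many discontinuities.

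The set of points $s$ such that $\lambda$ lies in the closed interval with endpoints $g(s-)$ and $g(s+)$ is closed. Each of its points is either a good point with $g(s)=\lambda$, or a discontinuity with $\lambda$ strictly between the two limits. Such points are isolated, so the set is finite modulo $2\pi$. Outside it, $h$ has locally constant sign and is locally bounded away from zero. Hence it is the set of crossings, and each crossing is simple or a jump.

Near a simple crossing, $u_0$ differs from $\log|q|$ by a smooth function, and $q$ is bounded away from zero. Near any other point, $u_0$ has bounded variation. Thus \eqref{eq:besov} gives \eqref{eq:u0}.

At a simple crossing $s_j$, the function $u_0$ is continuous, and its conjugate exists as a principal value. Hence $(\tilde u_0)_r(s_j)$ converges to this principal value \cite[Chapter III, \S7]{zygmund}. The same is true for each term $\log|z-z_l|$; for $l=j$ both quantities vanish by symmetry.
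\end{proof}

\subsection{Symbols of Fisher--Hartwig type}

\begin{proposition}\label{prop:fh}
Under the assumptions of Theorem~\ref{thm:fh}, there is $M$ such that $g-\lambda$ is $(M,N)$-admissible for all $N$ and all $\lambda\in J\cap(\essinf g,\esssup g)$.
\end{proposition}

\begin{proof}
The function $g$ is strictly monotone between consecutive points of $\mathcal S$, so there are at most $2\#\mathcal S$ crossings. By compactness, it suffices to consider $\lambda$ near a fixed point $\lambda_0$ of the closure of $J$ in $[-\infty,\infty]$. For positive functions of $\thet$ that depend on $\lambda$, we write $f_1\simeq f_2$ if the variation of $\log(f_1/f_2)$ is bounded uniformly in $\lambda$. We describe $|h|=|g-\lambda|$ on a small arc around an arbitrary point $t$, and we put $x=\thet-t$.

If $t\notin\mathcal S$ and $g(t)=\lambda_0$, then $|h|\simeq|\thet-s|$, where $s$ is the crossing near $t$. If $t$ is a pole and $\lambda_0$ is finite, then $|h|\simeq|x|^\alpha$. Call $t$ \emph{active} if \eqref{eq:power} holds with $\alpha>0$ and $\lambda^{(t)}=\lambda_0$, or if $t$ is a pole and $\lambda_0$ is infinite. At all other points, including jumps, $|h|\simeq1$.

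Let $t$ be active. If $\lambda=\lambda^{(t)}$, then $|h|\simeq|x|^\alpha$. Otherwise $\delta=|\lambda-\lambda^{(t)}|^{1/\alpha}$ is small and positive. There are $k\leq2$ crossings $s\neq t$ near $t$, at most one on each side, and $|s-t|\approx\delta$. We claim that
\begin{equation}\label{eq:model}
|h|\simeq|x|^{\min\{\alpha,0\}}\,(|x|+\delta)^{|\alpha|-k}\prod_s|\thet-s| .
\end{equation}
On each side of $t$ we use the $C^2$ coordinate $y=|c_\pm(|x|)|^{1/\alpha}|x|$. With $p=|\alpha|$, we have $|h|=(y\delta)^{\min\{\alpha,0\}}|y^p\mp\delta^p|$, with the minus sign on a side that contains a crossing. The functions
\[
\log\frac{|\tau^p-1|}{|\tau-1|(1+\tau)^{p-1}},\qquad\log\frac{\tau^p+1}{(1+\tau)^p}
\]
are absolutely continuous on $[0,1]$ and invariant under $\tau\mapsto1/\tau$. Hence they have bounded variation on $(0,\infty)$. We apply this with $\tau=y/\delta$.

It remains to return to the variable $x$. The following ratios lie between two positive constants, and their logarithms have uniformly bounded variation:
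\begin{itemize}
\item $y/|x|$, and $|y-\delta|/|\thet-s|$ for $s$ on the same side, since $y$ is a $C^2$ coordinate;
\item $(y+\delta)/(|x|+\delta)$, whose derivative is $O((x^2+\delta)/(|x|+\delta)^2)$;
\item $|\thet-s|/(|x|+\delta)$ for $s$ on the opposite side, which is monotone.
\end{itemize}
The constant factor $\delta^{\min\{\alpha,0\}}$ is the same on both sides of $t$. This proves \eqref{eq:model}.

Near $t$ we have $|x|\simeq|1-e^{-it}z|$, $|\thet-s|\simeq|1-e^{-is}z|$ and $|x|+\delta\simeq|1-e^{-\delta-it}z|$. Away from $t$, the right-hand sides are $\simeq1$. Covering the circle by finitely many arcs, we obtain
\[
u=\log|h|=\sum_l\nu_l\log|1-\bar\zeta_lz|+u_1,\qquad|\zeta_l|\leq1,\qquad\Var u_1\leq C,
\]
with a bounded number of terms and bounded exponents $\nu_l$. Hence $[u]\leq C$.

By \eqref{eq:rz}, $e^{u-u_r}\approx\prod_l\min\{1,N|1-\bar\zeta_lz|\}^{\nu_l}$. In \eqref{eq:model} we have $|\thet-s|\leq C(|x|+\delta)$, so the $k$ factors at the crossings compensate for the exponent $-k$. Therefore
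\[
e^{u-u_r}\leq C\prod_{\text{poles }t}\min\{1,N|z-e^{it}|\}^{\alpha_t}.
\]
Since $\alpha_t>-1$, the second condition in \eqref{eq:adm} follows.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Asymptotics of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
By Proposition~\ref{prop:regular}, it is enough to prove \eqref{eq:signs} at a regular level $\lambda$. Nearby levels need not be regular, so we compare $h-x/N$ with functions that are easier to handle.

Let $\eps'=\eps/(2+2\max_j|v_j|)$. Define $\ell(\thet)=v_jh(\thet)/(\thet-s_j)$ if $|\thet-s_j|<\delta$ and $s_j$ is a simple crossing, and $\ell(\thet)=1$ elsewhere. We choose $\delta$ so small that these arcs are separated from each other and from the jump crossings, and that $|\ell-1|\leq\eps'/(R+\eps')$. Put $h_y=h-y\ell/N$. Then
\begin{equation}\label{eq:bracket}
h_{x+\eps'}\leq h-x/N\leq h_{x-\eps'}\qquad(|x|\leq R).
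\end{equation}

All estimates below are uniform for $|y|\leq R+\eps'$. On the arc around $s_j$,
\[
h_y(\thet)=\frac{h(\thet)}{\thet-s_j}\,(\thet-s_j^y),\qquad s_j^y=s_j+\frac{yv_j}N .
\]
Outside these arcs, $h_y=h-y/N$, and $|h|$ is bounded below by \eqref{eq:u0}. For large $N$, the crossings of $h_y$ are therefore the points $s_j^y$, $1\leq j\leq2m$. Write
\[
\log|h_y|=\sum_{j\text{ simple}}\log|z-e^{is_j^y}|+u_0+e .
\]
On the arcs, $e$ is smooth and $e,e'=O(1/N)$. Outside them, $e$ is the sum of such a function and $\log(1-y/(Nh))$. By \eqref{eq:u0}, $\sup|e|+[e]\leq C/N$. With \eqref{eq:rz}, this shows that $h_y$ is $(M,N)$-admissible for a fixed $M$. Condition \eqref{eq:localh} holds at $s_j^y$, with the same $\beta_j$ as for $h$.

We compare the conjugate Poisson integrals of $\log|h_y|$ at $s_j^y$ and of $\log|h|$ at $s_j$. The term $e$ contributes $O(N^{-1}\log N)$, and the logarithmic terms change by $O(1/N)$. The term $u_0$ changes only if $s_j$ is simple. In that case $u_0$ is bounded and continuous at $s_j$. The derivative of the conjugate Poisson kernel has mean zero and is $O((|t|+1/N)^{-2})$, so $(\tilde u_0)_r(s_j^y)-(\tilde u_0)_r(s_j)\to0$.

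Thus the vector $\Psi$ that Theorem~\ref{thm:phases}(b) assigns to $h_y$ is $\Psi(\lambda,N)+yv+o(1)$. Apply that theorem along an arbitrary sequence of values of $y$, and use Lemma~\ref{lem:omega}(c) and (d). We find that $\omega_n$, formed with the crossings and exact phases of $h_y$, equals
\[
\omega_n(\Psi(\lambda,N)+yv)+o(1),
\]
uniformly in $n$ and $y$.

Suppose that $\omega_n(\Psi(\lambda,N)+xv)\geq\eps$, and take $y=x+\eps'$. By Lemma~\ref{lem:omega}(c), the last expression is at least $2\eps'+o(1)$. By Theorem~\ref{thm:exact}, $\lambda_n(T_N(h_y))>0$ for large $N$. Now \eqref{eq:bracket} and the minimax principle give $\lambda_n-\lambda-x/N>0$. The second implication follows in the same way with $y=x-\eps'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Let $\lambda$ be as in Proposition~\ref{prop:regular}. All crossings are simple, so $(-1)^jv_j>0$ and $\Psi(\lambda,N)=Ns+\eta+o(1)$. By Lemma~\ref{lem:omega}(c), the function $x\mapsto\omega_n(Ns+\eta+xv)$ is continuous and decreases at a rate of at least $2\min_j|v_j|$. Hence it has exactly one zero $x_{n,N}$.

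We have $\Sigma(Ns)=2\pi N\mu(\lambda)$. By Lemma~\ref{lem:omega}(a), $\omega_n(Ns+\eta)$ is bounded for $|n-N\mu(\lambda)|\leq R$, and therefore so is $x_{n,N}$. Given $\delta>0$, we apply \eqref{eq:signs} with $x=x_{n,N}\mp\delta$ and $\eps=\delta\min_j|v_j|$. This gives $|N(\lambda_n-\lambda)-x_{n,N}|<\delta$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fh}]
Since $g$ is not constant, every eigenvalue lies in $(\essinf g,\esssup g)$. For $h=g-\lambda_n$, Theorem~\ref{thm:exact} gives $\omega_n(\Psi^*)=0$. For levels in $J$, the numbers $\beta_j$ stay in a compact subset of the right half-plane. By Proposition~\ref{prop:fh} and Theorem~\ref{thm:phases}(a), $\omega_n(\Psi(\lambda_n,N))$ is bounded.

It remains to show that it tends to zero along every sequence with $N\Delta(\lambda_n)\to\infty$. Write $\lambda=\lambda_n$. Passing to a subsequence, we may assume that $m$ and the kind of each crossing are fixed, that crossings in $\mathcal S$ are fixed, and that $\lambda$ and all $\beta_j$ converge, with $\lambda=\pm\infty$ allowed as a limit. By Theorem~\ref{thm:phases}(b), we only need to verify \eqref{eq:localh}.

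Crossings outside $\mathcal S$ stay away from the jumps. Away from the jumps, \eqref{eq:power} gives $|g''/g'|\leq C/\dist(\cdot,\mathcal S)$. Hence $g'(s_j+x/N)/g'(s_j)\to1$, which is \eqref{eq:localh} with $\beta_j=1$.

At a jump, \eqref{eq:localh} is immediate. If a point $t$ with $\alpha_t>0$ is a crossing, then $\lambda=\lambda^{(t)}$, and \eqref{eq:localh} follows from \eqref{eq:power}.

If a pole $t$ is a crossing, then $c_+(0)c_-(0)<0$, and \eqref{eq:localh} follows from \eqref{eq:power} provided that $\lambda N^{\alpha}\to0$. This is clear if $\lambda$ is bounded. Otherwise there is another crossing at a distance $\approx|\lambda|^{1/\alpha}$ from $t$. Then $N|\lambda|^{1/\alpha}\to\infty$, which is the required condition.
\end{proof}

\subsection{Counting function and spectral gaps}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $\lambda$ be as in Proposition~\ref{prop:regular}. Theorem~\ref{thm:phases}(b) applies to $h=g-\lambda$, and $\mathcal N_N(\lambda)=n_-(T_N(h))$. Thus \eqref{eq:inertia} gives \eqref{eq:count}. At simple crossings, $\eta_j(\lambda,N)$ is bounded. At a jump, \eqref{eq:lukacs} applied to $u_0$ yields
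\[
(-1)^j\eta_j(\lambda,N)=\frac1\pi\log\frac{\lambda-g_j^-}{g_j^+-\lambda}\,\log N+o(\log N).
\]
The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $J'$ be a compact interval with the same properties as $J$ whose interior contains $J$. The crossings are the finitely many jumps of $g$ across $J'$. For $\lambda\in J'$, the variation of $\log|g-\lambda|$ is uniformly bounded. By Theorem~\ref{thm:phases}(b), applied along convergent sequences of levels,
\begin{equation}\label{eq:unif}
\omega_n(\Psi^*)-\omega_n(\Psi(\lambda,N))\to0\quad\text{uniformly in }n\text{ and }\lambda\in J'.
\end{equation}

Since $\partial_\lambda\log|h|=-1/h$, formula \eqref{eq:lukacs} gives, uniformly on $J'$,
\[
(-1)^j\partial_\lambda\Psi_j(\lambda,N)=\frac1\pi\biggl(\frac1{g_j^+-\lambda}+\frac1{\lambda-g_j^-}\biggr)\log N+o(\log N).
\]
By Lemma~\ref{lem:omega}(c), for large $N$ the function $\lambda\mapsto\omega_n(\Psi(\lambda,N))$ decreases at a rate of at least $c\log N$, where $c>0$.

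Write $qs_j=qs_1+2\pi k_j$. Then $q\mu=\Sigma(k)$ is an integer between $0$ and $q$. Replacing $N$ by $N+q$ changes $r$ by $O(N^{-2})$. As $u$ is bounded, this changes $\tilde u_r(s_j)$ by $O(1/N)$. By Lemma~\ref{lem:omega}(b) and (c),
\[
\omega_{n+q\mu}(\Psi(\lambda,N+q))=\omega_n(\Psi(\lambda,N))+O(1/N).
\]
At $\lambda=\lambda_n(T_N(g))\in J$, the right-hand side is $o(1)$ by \eqref{eq:unif} and Theorem~\ref{thm:exact}. Fix $\eps>0$. For large $N$, the left-hand side exceeds $c\eps/2$ at the level $\lambda-\eps/\log N$, and it is less than $-c\eps/2$ at the level $\lambda+\eps/\log N$. By \eqref{eq:unif} and Theorem~\ref{thm:exact} again, $\lambda_{n+q\mu}(T_{N+q}(g))$ lies between these two levels.
\end{proof}

\subsection{Examples}\label{sec:examples}

If $m=1$, Theorem~\ref{thm:ac} gives the two-term formula
\[
\lambda_n=\lambda+\frac{(2n-1)\pi-N(s_2-s_1)-(\eta_2-\eta_1)}{N\bigl(|g'(s_1)|^{-1}+|g'(s_2)|^{-1}\bigr)}+o\biggl(\frac1N\biggr).
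\]
For smooth simple loop symbols, this agrees with Theorem~1.1 of \cite{dik2012}.

Let $g=0$ on $(s_1,s_2)$ and $g=1$ elsewhere. For $0<\lambda<1$, put $b=\frac1{2\pi}\log\frac{1-\lambda}\lambda$. Up to $o(1)$, the phase equation becomes
\[
N(s_2-s_1)-4b\log\bigl(N|z_1-z_2|\bigr)+4\arg\Gamma(\tfrac12+ib)=(2n-1)\pi .
\]
Modulo $2\pi$, this is the condition found in the proof of Theorem~1.3 of \cite{dik2012}.

Finally, let $g$ be continuous and piecewise linear with non-zero slopes. Choose a level $\lambda$ that passes through exactly one corner. Suppose that this corner is a crossing, with slopes $c_->0$ on the left and $c_+>0$ on the right, $c_-\neq c_+$. By Proposition~\ref{prop:fh}, Theorem~\ref{thm:phases}(a), \eqref{eq:inertia} and \eqref{eq:lukacs},
\[
\mathcal N_N(\lambda)=N\mu(\lambda)-\frac1{2\pi^2}\log\frac{c_+}{c_-}\,\log N+o(\log N).
\]
Thus the remainder in Szeg\H{o}'s theorem can be unbounded at individual levels of a Lipschitz symbol.

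\end{document}
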